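\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Kthree}{\mathcal{K}_3}
\newcommand{\graphcomp}{\overline{\Gamma}}

\title[Prime Graphs of Pseudo $\Kthree$-solvable Groups]{A Short Proof of the
Classification of Prime Graphs of Pseudo $\Kthree$-solvable Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Edwards, Keller, Pesak, and Sellakumaran Latha determined the prime graphs of
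the finite groups in which no composition factor has order divisible by more
than three primes, treating seven simple groups one after another. We give a
short, uniform proof of their classification. After passing to a minimal
subgroup, we read a $3$-coloring of the complement of the prime graph off a
chief series. We then locate the triangles by means of the identities $t=-1$
and $t^2+t+1=0$, which hold for fixed-point-free linear maps of order $2$ and
$3$, respectively. The proof uses textbook group theory and a few entries of
the ATLAS, and it includes the solvable case.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $\pi(G)$ be the set of primes dividing
$|G|$. The prime graph, or Gruenberg-Kegel graph, $\Gamma(G)$ has vertex set
$\pi(G)$, and its edges are the pairs $\{s,t\}$ for which $G$ contains an
element of order $st$. We write $\graphcomp$ for the complement of a graph
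$\Gamma$. One line of research asks which graphs arise from a given class of
groups. It begins with a theorem of Gruber, Keller, Lewis, Naughton, and
Strasser.

\begin{theorem}\label{thm:solvable}
\cite[Theorem 2.10]{GKLNS} Up to isomorphism, the prime graphs of solvable
groups are the graphs whose complements are triangle-free and $3$-colorable.
\end{theorem}

In \cite{FHHKSY} and \cite{HKKPRY}, the group $A_5$ was admitted as a
composition factor. Edwards, Keller, Pesak, and Sellakumaran Latha \cite{EKPS}
then admitted all \emph{$K_3$-groups}, that is, all simple groups $T$ with
$|\pi(T)|=3$. These form the set
\[
\Kthree=\{A_5,\, A_6,\, \PSL(2,7),\, \PSL(2,8),\, \PSL(2,17),\, \PSL(3,3),\,
U_3(3),\, U_4(2)\};
\]
see \cite{Herzog}. We keep the terminology of \cite{EKPS}.

\begin{definition}
A group is \emph{pseudo $\Kthree$-solvable} if all of its nonabelian
composition factors lie in $\Kthree$, and \emph{pseudo $T$-solvable} if all of
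them are isomorphic to $T$.
\end{definition}

The purpose of this paper is to give a short proof of the following two
theorems, which together make up the classification in \cite{EKPS}. The first
is Theorem 1.3 of that paper, combined with the assertion on colorability in
its abstract.

\begin{theorem}\label{thm:main} (see Section \ref{section:general})
If $G$ is pseudo $\Kthree$-solvable, then $\graphcomp(G)$ is $3$-colorable. It
is also triangle-free in each of the following cases:
\begin{enumerate}
\item $G$ is solvable;
\item $G$ has just one nonabelian composition factor, and this is $\PSL(3,3)$,
$U_3(3)$, or $U_4(2)$;
\item $G$ has two or more nonabelian composition factors, counted with
multiplicity.
\end{enumerate}
\end{theorem}

The second collects Theorems 3.7, 3.10, 4.7, 4.8, 5.9, 6.2, and 7.12 of
\cite{EKPS}.

\begin{theorem}\label{thm:classification} (see Section \ref{section:classification})
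Let $T\in\Kthree\setminus\{A_5\}$. A graph $\Gamma$ is isomorphic to the prime
graph of a pseudo $T$-solvable group if and only if $\graphcomp$ is
$3$-colorable and one of the following holds:
\begin{enumerate}
\item $\graphcomp$ is triangle-free.
\item $T$ is $A_6$ or $\PSL(2,8)$, and $\graphcomp$ has a unique triangle,
which is a connected component.
\item $T$ is $\PSL(2,7)$ or $\PSL(2,17)$, and $\graphcomp$ has a unique
triangle $\{a,b,c\}$. Here $a$ and $b$ have no neighbors outside the triangle,
and in some $3$-coloring of $\graphcomp$ the neighbors of $c$ outside the
triangle all receive one color.
\end{enumerate}
\end{theorem}

As in \cite{EKPS}, the analogue of Theorem \ref{thm:classification} for $A_5$
is left to \cite{HKKPRY}. Nothing below depends on it, and Theorem
\ref{thm:main} does cover $A_5$.

The original proofs obtain colorings by patching together Frobenius digraphs,
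and they exclude edges separately for each $T$. They call on a theorem of
Flavell for $\PSL(2,8)$, on nonsplit extensions of $\PSL(2,17)$ and the
representations of $\SL(2,17)$, on the results for $A_5$, and on computations
in GAP. Keller, Pettigrew, Solotko, and Zheng \cite{KPSZ} later developed a
general method for such problems. It starts from lemmas of \cite{EKPS}, and it
uses Flavell's theorem and the characters of perfect central extensions.

We need none of these tools. Section \ref{section:prelim} gives one explicit
coloring that serves for every $T$. Section \ref{section:one} treats groups
with one nonabelian composition factor $T$ in three short lemmas, one for each
prime dividing $|T|$. Section \ref{section:general} shows that a second
nonabelian factor isolates the vertices $2$ and $3$ in $\graphcomp(G)$, and
Section \ref{section:classification} constructs the required groups. Theorem
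\ref{thm:solvable} is proved again along the way.

Several ingredients come from earlier work. The reduction in Lemma
\ref{lem:coloring} is a relative form of Keller's passage to $\sigma$-reduced
subgroups (\cite[Lemma 3]{Keller}; see also \cite[Section 2]{JK}), and the
absence of triangles for solvable groups goes back to Lucido \cite{Lucido}.
That a neighbor of $\pi(T)$ gives a noncyclic chief factor was observed in the
proof of \cite[Lemma 2.1.3]{KPSZ}, and Lemma \ref{lem:p} is close to arguments
in Section 2.2 of that paper. The idea behind Lemma \ref{lem:three}, that two
fixed-point-free automorphisms of order $3$ behave like $2\times2$ matrices, is
found in work of Zhurtov \cite{Zhurtov} and of Mazurov and Churkin \cite{MC}.
The diagonal subgroup in Proposition \ref{prop:several} is a special case of
the one in \cite[Lemma 2.3]{EKPS}, and Proposition \ref{prop:construction}
streamlines the constructions of \cite[Theorem 2.8]{GKLNS} and
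\cite[Theorem 3.7]{EKPS}.

We close the introduction with our conventions. Groups are finite, graphs are
simple, and colorings are proper. For a group $G$, the words \emph{joined},
\emph{neighbor}, and \emph{triangle} always refer to the complement
$\graphcomp(G)$. Thus distinct $s,t\in\pi(G)$ are joined when $G$ has
\emph{no} element of order $st$. They then remain joined in every section of
$G$ whose order they both divide. In particular, if $H\le G$ and
$\pi(H)=\pi(G)$, then $\graphcomp(G)$ is a spanning subgraph of
$\graphcomp(H)$. An element acts \emph{freely} on a module if it fixes no
nonzero vector.

\section{Preliminaries}\label{section:prelim}

We first list what we need to know about the $K_3$-groups. Each
$T\in\Kthree$ has $\pi(T)=\{2,3,p\}$ for some prime $p\ge5$, and
$|\Out(T)|\le4$; see Table \ref{table:1} in the Appendix.

\begin{lemma}\label{lem:facts}
The $K_3$-groups have the following properties.
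\begin{enumerate}
\item $\PSL(3,3)$, $U_3(3)$, and $U_4(2)$ have elements of order $6$. For the
other five groups $T$, the graph $\graphcomp(T)$ is a triangle.
\item Apart from $A_5$, only $\PSL(2,7)$, $\PSL(2,8)$, and $\PSL(2,17)$ have
cyclic Sylow $3$-subgroups. Each of these three is generated by two elements
of order $3$.
\item $\PSL(2,8)$ contains a Frobenius group $C_2^3\rtimes C_7$.
\item The irreducible characters of $A_6$, of degrees $1,5,5,8,8,9,10$, have
averages $1,1,1,2,2,1,2$ over a subgroup of order $5$.
\item For $p\in\{7,17\}$, the group $\PSL(2,p)$ has a character of degree
$p-1$ that equals $-1$ on the elements of order $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything but the generation statement can be read from \cite{ATLAS}. The
groups $\PSL(2,7)$ and $\PSL(2,17)$ are quotients of $\PSL(2,\mathbb Z)$, so
each is generated by an involution $x$ and an element $y$ of order $3$. Then
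$\langle y,y^x\rangle$ is normal, and hence is the whole group. The maximal
subgroups of $\PSL(2,8)$ are $C_2^3\rtimes C_7$, $D_{14}$, and $D_{18}$, and
none of them has two subgroups of order $3$. So any two such subgroups generate
$\PSL(2,8)$.
\end{proof}

We also use three classical facts about linear groups.

\begin{lemma}\label{lem:classical}
Let $q$ be a prime, $H$ a $q'$-group, and $V\ne0$ a finite $\F_qH$-module.
\begin{enumerate}
\item If $H$ is an $s$-group whose elements of order $s$ act freely on $V$,
then $H$ is cyclic or generalized quaternion.
\item If $H$ is a Frobenius group with kernel $N$, and a complement $C$ fixes
no nonzero vector of $V$, then $N$ acts trivially on $V$.
\item A finite $q'$-subgroup of $\PGL(2,\overline{\F}_q)$ is cyclic, dihedral,
$A_4$, $S_4$, or $A_5$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Corollary 6.17]{Isaacs}, and (3) is the coprime case of
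Dickson's theorem \cite[II.8.27]{Huppert}. For (2), write $\widehat X$ for the
sum in $\F_qH$ of the elements of a subgroup $X$. The Frobenius partition gives
$\widehat H+|N|=\widehat N+\sum_{n\in N}\widehat{C^n}$. Since $\widehat H$ and
all $\widehat{C^n}$ annihilate $V$, every $v\in V$ equals
$|N|^{-1}\widehat Nv$, which is fixed by $N$.
\end{proof}

The next lemma turns edges into free actions. We will use it constantly, and
without further reference.

\begin{lemma}\label{lem:free}
Let $V=K/L$ be a chief factor of $G$ that is a $q$-group, and let $s$ be joined
to $q$. Then all elements of order $s$ in $G/K$ act freely on $V$.
\end{lemma}

\begin{proof}
Such an element is the image of an $s$-element $g$ of $G$. If it fixed
$1\ne v\in V$, then $gL$ would commute with $v$, and $G/L$ would contain an
element of order $sq$.
\end{proof}

Suppose that $R$ is a solvable normal subgroup of $G$ and that
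$q\in\pi(G)\setminus\pi(G/R)$. In a chief series of $G$ through $R$, we call
the highest factor $K/L$ of order divisible by $q$ the \emph{top $q$-factor}.
It is an elementary abelian $q$-group, $K\le R$, and $G/K$ is a $q'$-group.
All of our colorings come from these factors.

\begin{lemma}\label{lem:coloring}
Let $R$ be a solvable normal subgroup of $G$ such that $G/R$ is perfect, and
put $\sigma=\pi(G)\setminus\pi(G/R)$. Then $\sigma$ contains no triangle, and
it can be colored red, blue, and green so that every prime in $\sigma$ with a
neighbor in $\pi(G/R)$ is red. In particular, if $G$ is solvable, then
$\graphcomp(G)$ is triangle-free and $3$-colorable.
\end{lemma}

\begin{proof}
If $MR=G$ and $\pi(M)=\pi(G)$ for a subgroup $M$, then replacing $(G,R)$ by
$(M,M\cap R)$ can only add edges. So we may assume that no proper subgroup has
these two properties. Fix a chief series through $R$, and let $V_q=K/L$ be the
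top $q$-factor for $q\in\sigma$. By the Schur-Zassenhaus theorem, it has a
complement $M/L$ in $G/L$. Now $M$ is proper, $MR=G$, and $|G:M|$ is a power of
$q$, so $q\nmid|M|$ and hence $q\nmid|L|$. Thus $V_q$ is isomorphic to a Sylow
$q$-subgroup of $G$. Color $q$
\[
\begin{array}{ll}
\text{red}   & \text{if $V_q$ is not cyclic,}\\
\text{blue}  & \text{if $V_q$ is cyclic and $q$ divides $|G'|$,}\\
\text{green} & \text{if $V_q$ is cyclic and $q$ does not divide $|G'|$.}
\end{array}
\]

Let $s$ be joined to $q\in\sigma$, where either $s\in\pi(G/R)$, or
$s\in\sigma$ and $V_s$ lies above $V_q=K/L$. Then $G/K$ has elements of order
$s$, and they act freely on $V_q$. This has three consequences.
\begin{enumerate}
\item[(a)] \emph{$q$ is not green.} Indeed, $V_q$ is not central, so
$q$ divides $|G'|$.
\item[(b)] \emph{If $s\in\sigma$, then $s$ is not red.} A Sylow $s$-subgroup of
$G/K$ is isomorphic to the abelian group $V_s$, so it is cyclic by Lemma
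\ref{lem:classical}(1).
\item[(c)] \emph{If $s$ is blue or lies in $\pi(G/R)$, then $q$ is red.} In
both cases $s$ divides $|(G/K)'|$, and $(G/K)'$ would centralize $V_q$ if $V_q$
were cyclic.
\end{enumerate}
Hence the coloring is proper, and the neighbors of $\pi(G/R)$ in $\sigma$ are
red.

Finally, suppose that $\{s,t,q\}\subseteq\sigma$ is a triangle, with $V_q=K/L$
the lowest of the three factors. By (b), a Hall $\{s,t\}$-subgroup of $R/K$ has
order $st$. It is not cyclic, so it is a Frobenius group. All of its
nonidentity elements act freely on $V_q$, contrary to Lemma
\ref{lem:classical}(2).
\end{proof}

\section{Groups with One $K_3$ Composition Factor}\label{section:one}

In the three lemmas of this section, $R$ is a solvable normal subgroup of $G$,
and
\[
G/R\cong T\in\Kthree,\qquad \pi(T)=\{2,3,p\},\qquad
\sigma=\pi(G)\setminus\pi(T).
\]
We examine the neighbors of $2$, $3$, and $p$ in turn.

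\begin{lemma}\label{lem:two}
If $2$ has a neighbor in $\pi(R)$, then it has none in $\pi(T)$. In particular,
if $\pi(T)$ is a triangle, then $2$ has no neighbor in $\sigma$, and $|R|$ is
prime to $3p$.
\end{lemma}

\begin{proof}
Let $q\in\pi(R)$ be joined to $2$, and let $V=K/L$ be a chief factor of $G$
that is a $q$-group, with $K\le R$. Every involution of $G/K$ acts freely on
$V$, and therefore as $-1$. So the kernel of the action of $G/K$ has odd order.
The group induced on $V$ thus has $T$ as a composition factor, and it contains
the central involution $-1$. Hence it has elements of order $6$ and $2p$.
\end{proof}

For the prime $3$, scalars give way to $2\times2$ matrices. This is where
$A_5$ is exceptional.

\begin{lemma}\label{lem:three}
If $T\not\cong A_5$ and $3\nmid|R|$, then $3$ has no neighbor in $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $3$ is joined to $q\in\sigma$, and let $V=K/L$ be the top
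$q$-factor. By Lemma \ref{lem:classical}(1), the Sylow $3$-subgroups of $G/K$,
and hence those of $T$, are cyclic. So $T$ is generated by two elements of
order $3$, by Lemma \ref{lem:facts}(2). Since $3\nmid|R|$, these lift to
elements $a,b\in G/K$ of order $3$. The $q'$-group $H=\langle a,b\rangle$ maps
onto $T$.

All elements of order $3$ in $H$ act freely on $V\otimes\overline{\F}_q$. In
particular, $a^2+a+1=0=b^2+b+1$ on this space. Choose $v\ne0$ with
$abv=\lambda v$ for a scalar $\lambda\ne0$, and put $w=bv$. Then
\[
bv=w,\qquad bw=-v-w,\qquad aw=\lambda v,\qquad
av=\lambda^{-1}a^2w=-v-\lambda^{-1}w.
\]
So $v$ and $w$ span an $H$-invariant subspace $W$ of dimension at most $2$. The
kernel of $H$ on $W$ contains no element of order $3$. Therefore $T$ is a
composition factor of the group induced on $W$, and hence of its image in
$\PGL(W)$. Lemma \ref{lem:classical}(3) now gives $T\cong A_5$, a
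contradiction.
\end{proof}

The third prime needs attention for only two of the groups.

\begin{lemma}\label{lem:p}
If $T$ is $A_6$ or $\PSL(2,8)$ and $\pi(T)$ is a triangle, then $p$ has no
neighbor in $\sigma$.
\end{lemma}

\begin{proof}
Suppose that $p$ is joined to $q\in\sigma$, and let $V=K/L$ be the top
$q$-factor. The group $G/K$ is $\pi(T)$-separable, so it has a Hall
$\pi(T)$-subgroup $H$. This maps onto $T$, and by Lemma \ref{lem:two} the
kernel $D$ is a $2$-group. Let $x\in H$ have order $p$. As $2$ and $p$ are
joined, either $D=1$ or $D\langle x\rangle$ is a Frobenius group. Since $x$
acts freely on $V$, Lemma \ref{lem:classical}(2) shows that $D$ acts trivially.

So $V$ is an $\F_qT$-module, with $q\nmid|T|$, on which the elements of order
$p$ act freely. For $A_6$ this is impossible: the Brauer character of $V$ is an
ordinary character, and its average over a subgroup of order $5$, which is the
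dimension of the fixed space, is positive by Lemma \ref{lem:facts}(4). For
$\PSL(2,8)$, apply Lemma \ref{lem:classical}(2) to $C_2^3\rtimes C_7$. The
subgroup $C_2^3$ acts trivially, and hence so does the simple group $T$, which
is absurd.
\end{proof}

We can now describe the graph.

\begin{proposition}\label{prop:one}
Let $G$ have exactly one nonabelian composition factor $T$, and suppose that
$T\in\Kthree$ with $\pi(T)=\{2,3,p\}$. Put $\sigma=\pi(G)\setminus\pi(T)$.
\begin{enumerate}
\item $\graphcomp(G)$ has a $3$-coloring in which all neighbors of $\pi(T)$ in
$\sigma$ are red.
\item If $T\not\cong A_5$, then $\pi(T)$ is the only possible triangle.
\item If $T\not\cong A_5$ and $\pi(T)$ is a triangle, then $2$ and $3$ have no
neighbors in $\sigma$. If moreover $T$ is $A_6$ or $\PSL(2,8)$, then neither
has $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the solvable radical of $G$, and let $X/R\cong T$ be the socle of
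$G/R$. Then $G/X$ embeds in $\Out(T)$, which has order at most $4$, so
$\pi(X)=\pi(G)$. All three assertions pass to spanning subgraphs, so we may
assume that $G=X$. Part (3) then follows from Lemmas \ref{lem:two},
\ref{lem:three}, and \ref{lem:p}.

For (1), color $\sigma$ as in Lemma \ref{lem:coloring}. If two primes of
$\pi(T)$ are not joined, color them green and color the third blue. If $\pi(T)$
is a triangle, color $2$ red, $3$ green, and $p$ blue. This is allowed because
$2$ then has no neighbor in $\sigma$, by Lemma \ref{lem:two}.

For (2), consider a triangle other than $\pi(T)$. It does not lie in $\sigma$,
by Lemma \ref{lem:coloring}. It cannot have exactly two vertices in $\sigma$,
since both would be red. So it consists of two primes of $\pi(T)$ and some
$q\in\sigma$, and by Lemma \ref{lem:two} it is $\{3,p,q\}$. The preimage in $G$
of a Sylow $p$-subgroup of $T$ is solvable, so it has no triangle. Its order is
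divisible by $pq$, and therefore not by $3$. Thus $3\nmid|R|$, and Lemma
\ref{lem:three} forces $T\cong A_5$.
\end{proof}

\section{General Pseudo $\Kthree$-solvable Groups}\label{section:general}

We turn to groups with several nonabelian composition factors. It makes no
difference whether these factors are isomorphic.

\begin{proposition}\label{prop:several}
Let $G$ be pseudo $\Kthree$-solvable with at least two nonabelian composition
factors. Then $2$ and $3$ are isolated in $\graphcomp(G)$, and $\graphcomp(G)$
is triangle-free and $3$-colorable.
\end{proposition}

\begin{proof}
Let $R$ be the solvable radical of $G$, and let $T_1\times\dots\times T_k$ be
the socle of $G/R$, where $T_i\in\Kthree$. We have $k\ge2$, since otherwise
$G/R$ would embed in $\Aut(T_1)$, which has only one nonabelian composition
factor. Let $s\in\{2,3\}$ and $q\in\pi(G)\setminus\{s\}$. We show that $s$ and
$q$ are not joined.
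\begin{enumerate}
\item \emph{$q$ divides some $|T_i|$.} Then $T_i\times T_j$, for $j\ne i$, has
an element of order $sq$.
\item \emph{$q$ divides $|G/R|$ but no $|T_i|$.} Let $x\in G/R$ have order $q$.
If $x$ normalizes $T_1$, then it centralizes $T_1$, because
$q\nmid|\Aut(T_1)|$. Otherwise it centralizes the diagonal subgroup
$\{tt^x\cdots t^{x^{q-1}}\mid t\in T_1\}\cong T_1$. Either way, $G/R$ has an
element of order $sq$.
\item \emph{$q$ does not divide $|G/R|$.} Let $K/L$ be the top $q$-factor. If
$s$ and $q$ were joined, a Sylow $s$-subgroup of $G/K$ would be cyclic or
generalized quaternion, by Lemma \ref{lem:classical}(1). But it has a Sylow
$s$-subgroup of $T_1\times T_2$ as a section. For $s=3$ this section is not
cyclic. For $s=2$ it is a direct product of two noncyclic $2$-groups, so it
cannot be generated by two elements. Both cases are impossible.
\end{enumerate}

Thus $2$ and $3$ are isolated. Let $S\le G$ be minimal subject to
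$\pi(S)\supseteq\pi(G)\setminus\{2,3\}$. By Lemma \ref{lem:coloring}, it
suffices to show that $S$ is solvable. Suppose that $K/L$ is a nonabelian chief
factor of $S$. Its simple factors are sections of a $K_3$-group, so
$\pi(K/L)=\{2,3,p\}$ for some $p$, by Burnside's $p^aq^b$-theorem. Let $P/L$ be
a Sylow $p$-subgroup of $K/L$. Then $N_S(P)\ne S$, and $S=KN_S(P)$ by the
Frattini argument. So $|S:N_S(P)|$ divides $|K:P|$, whose only prime divisors
are $2$ and $3$. This contradicts the minimality of $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:coloring} handles solvable groups, and Proposition
\ref{prop:several} handles groups with two or more nonabelian composition
factors. If $G$ has exactly one, say $T$, then $\graphcomp(G)$ is $3$-colorable
by Proposition \ref{prop:one}(1). If $T$ is $\PSL(3,3)$, $U_3(3)$, or $U_4(2)$,
then $G$ has an element of order $6$. So $\pi(T)$ is not a triangle, and by
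Proposition \ref{prop:one}(2) there is no other.
\end{proof}

\section{The Alternating Group $A_6$ and the Linear and Unitary Groups}
\label{section:classification}

It remains to realize the graphs in Theorem \ref{thm:classification}. One
construction covers all cases. With $T=1$, it also completes the proof of
Theorem \ref{thm:solvable}.

\begin{proposition}\label{prop:construction}
Let $\Lambda$ be a triangle-free graph colored red, blue, and green, let $A$ be
a set of red vertices, and let $T$ be a group. If $A\ne\emptyset$, assume that
$T=\PSL(2,p)$ with $p\in\{7,17\}$. Then there is a group $G=N\rtimes T$, with
$N$ solvable, such that $\graphcomp(G)$ is isomorphic to the disjoint union of
$\graphcomp(T)$ and $\Lambda$, with an edge added from $p$ to each vertex of
$A$.
\end{proposition}

\begin{proof}
By Dirichlet's theorem, we may identify the vertices of $\Lambda$ with distinct
primes not dividing $|T|$, in such a way that each blue prime is $1$ modulo all
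green primes, and each red prime is $1$ modulo $|T|$ and modulo all blue and
green primes. Put
\[
H=\Bigl(\prod_{b\text{ blue}}C_b\Bigr)\rtimes
\Bigl(\prod_{g\text{ green}}C_g\Bigr),
\]
where $C_g$ acts on $C_b$ faithfully if $\{b,g\}$ is an edge of $\Lambda$, and
trivially otherwise. Then $\graphcomp(H)$ is the subgraph of $\Lambda$ induced
on the blue and green vertices.

Let $r$ be red, with set of neighbors $U$ in $\Lambda$. Let $\overline H$ be
the quotient of $H$ by the product of the blue factors $C_b$ with $b\notin U$.
Since $\Lambda$ is triangle-free, $U$ contains no edge. So the green factors
$C_g$ with $g\in U$ are central in $\overline H$, and the $C_u$ with $u\in U$
generate a cyclic normal Hall subgroup $Z$ of $\overline H$. Let $V_r$ be the
$\F_r\overline H$-module induced from a faithful one-dimensional
$\F_rZ$-module. Its restriction to $Z$ is a direct sum of faithful
one-dimensional modules, which $\overline H/Z$ permutes regularly.

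Let $h\in H$ have prime order $u$. If $u\in U$, then $h$ maps to a nonidentity
element of $Z$, so it acts freely on $V_r$. If $u\notin U$, then $h$ either
acts trivially or permutes the summands in orbits of length $u$, so it fixes a
nonzero vector.

For $r\notin A$, let $W_r$ be the trivial $\F_rT$-module. For $r\in A$, let
$W_r$ be an $\F_rT$-module whose Brauer character is the character in Lemma
\ref{lem:facts}(5). Such a module exists because $r\equiv1\pmod{|T|}$. The
character sums to zero over a subgroup of order $p$, so the elements of order
$p$ act freely on $W_r$. Now define
\[
G=\Bigl(\bigoplus_{r\text{ red}}W_r\otimes V_r\Bigr)\rtimes(T\times H).
\]
This has the form $N\rtimes T$ with $N$ solvable.

The direct sum is an abelian normal Hall subgroup of $G$. So no two red primes
are joined, and the remaining primes induce $\graphcomp(T\times H)$, the
disjoint union of $\graphcomp(T)$ and $\graphcomp(H)$. A prime
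$s\in\pi(T\times H)$ is joined to a red prime $r$ exactly when all elements of
order $s$ in $T\times H$ act freely on $W_r\otimes V_r$. This module is a sum
of copies of $V_r$ for $H$, and of copies of $W_r$ for $T$. Hence the neighbors
of $r$ in $\pi(H)$ are as in $\Lambda$. If $r\notin A$, then $r$ has no
neighbor in $\pi(T)$. If $r\in A$, then $r$ is joined to $p$. It is not joined
to $2$ or $3$, by Proposition \ref{prop:one}(3), since $\pi(T)$ is a triangle
in $\graphcomp(G)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
For the forward direction, let $G$ be pseudo $T$-solvable. By Theorem
\ref{thm:main}, $\graphcomp(G)$ is $3$-colorable. If it has a triangle, then by
the same theorem $T$ occurs exactly once as a composition factor and is one of
$A_6$, $\PSL(2,8)$, $\PSL(2,7)$, and $\PSL(2,17)$. Proposition \ref{prop:one}
now gives (2) for the first two groups, and (3), with $(a,b,c)=(2,3,p)$, for
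the last two.

For the backward direction, apply Proposition \ref{prop:construction}. In case
(1), take $\Lambda=\graphcomp$ and $A=\emptyset$, with the trivial group in
place of $T$. The resulting group is solvable, and so pseudo $T$-solvable. In
cases (2) and (3), $\graphcomp(T)$ is a triangle by Lemma \ref{lem:facts}(1),
and we obtain $\Lambda$ from $\graphcomp$ by deleting the three vertices of its
triangle. In case (2), take $A=\emptyset$. In case (3), let $A$ consist of the
neighbors of $c$ in $\Lambda$, and name the colors so that these are red.
\end{proof}

\section{Outlook}

Much of the argument is not tied to $K_3$-groups. Lemma \ref{lem:coloring}
allows any perfect quotient, and the proof of the first assertion of Lemma
\ref{lem:two} works for any nonabelian simple group $T$. The proof of Lemma
\ref{lem:three} needs only that the simple group $T\not\cong A_5$ has noncyclic
Sylow $3$-subgroups or is generated by two elements of order $3$. It would be
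interesting to know how far these lemmas shorten the classifications in
\cite{KPSZ}, where $|\pi(T)|=4$. We have not addressed the question in
\cite[Remark 6.3]{EKPS} of which graphs arise when $T$ is required to occur as
a composition factor.

\section{Appendix}

The data in Table \ref{table:1} are taken from \cite{ATLAS}.

\begin{table}[h!]
\begin{tabular}{|c||c|c|c|c|}
\hline
$T$ & $|T|$ & $|\Out(T)|$ & Sylow $3$-subgroup & Elements of order $6$\\
\hline\hline
$A_5$        & $2^2\cdot3\cdot5$    & $2$ & cyclic    & no\\
$A_6$        & $2^3\cdot3^2\cdot5$  & $4$ & noncyclic & no\\
$\PSL(2,7)$  & $2^3\cdot3\cdot7$    & $2$ & cyclic    & no\\
$\PSL(2,8)$  & $2^3\cdot3^2\cdot7$  & $3$ & cyclic    & no\\
$\PSL(2,17)$ & $2^4\cdot3^2\cdot17$ & $2$ & cyclic    & no\\
$\PSL(3,3)$  & $2^4\cdot3^3\cdot13$ & $2$ & noncyclic & yes\\
$U_3(3)$     & $2^5\cdot3^3\cdot7$  & $2$ & noncyclic & yes\\
$U_4(2)$     & $2^6\cdot3^4\cdot5$  & $2$ & noncyclic & yes\\
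\hline
\end{tabular}
\medskip
\caption{The eight $K_3$-groups.}
\label{table:1}
\end{table}

\end{document}
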